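\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Y}{\mathrm{Y}(1)}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\td}{td}
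\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\spd}{sp}
\DeclareMathOperator{\df}{def}

\title[Modular Zilber--Pink and the Hecke rank]{Modular Zilber--Pink with the Optimal Exponent in the Hecke Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ consist of the singular moduli and $r$ further isogeny classes, and let $V\subseteq\Y^n$ be a variety of dimension $d$ lying in no proper $\Lambda$-special subvariety. We prove that if no projection of $V$ to $d+1$ coordinates is defined over $\Qbar$, then the $\Lambda$-unlikely locus of $V$ lies in a hypersurface section of degree $O(r^{1+\eps})$. The constant depends only on $n$, $\deg V$ and $\eps$. We also prove that the qualitative modular Zilber--Pink conjecture implies this bound with no condition on the projections, as well as the bound $O(r^{d+\eps})$ for the number of $\Lambda$-optimal subvarieties. The exponents $1$ and $d$ cannot be lowered.
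\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Through the $j$-invariant, a point of $\Y^n=\mathbb{A}^n_\CC$ records an $n$-tuple of complex elliptic curves. Say that a set $\Lambda\subseteq\CC$ has \emph{Hecke rank at most $r$} if it is the union of the set of singular moduli and at most $r$ further isogeny classes. A subvariety of $\Y^n$ is \emph{$\Lambda$-special} if it is obtained by imposing isogenies between coordinates and by fixing coordinates at values in $\Lambda$ (see \S\ref{subsec:special}). The \emph{$\Lambda$-unlikely locus} of a variety $V\subseteq\Y^n$ is
\[\Upsilon_\Lambda(V)=\bigcup_{\substack{S\ \Lambda\text{-special}\\ \dim S+\dim V<n}}V\cap S .\]
Varieties are irreducible throughout, and degrees are those of the closures in $\mathbb{P}^n$. For $I\subseteq\{1,\dots,n\}$ we write $\bx_I$ for the corresponding subtuple of a point $\bx$, and $V_I$ for the Zariski closure of the corresponding projection of $V$.

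Aslanyan, Eterovi\'c and Fowler \cite[Theorem 3.2]{AEF} showed that $\Upsilon_\Lambda(V)$ is not Zariski dense when $V$ is geometrically generic, and they raised the question of how large the Zariski closure of the unlikely locus is \cite[Remark 3.3]{AEF}. In problems of Mordell--Lang type, the main quantitative issue is the dependence on the rank. We determine the exponent of this dependence.

\begin{thm}
\label{thm:generic}
Given positive integers $n,D$ and $\eps>0$, there is $c=c(n,D,\eps)$ with the following property. Let $\Lambda$ have Hecke rank at most $r$, where $r\geq1$. Let $V\subseteq\Y^n$ be a variety of dimension $d$ and degree at most $D$ which lies in no proper $\Lambda$-special subvariety. Suppose that $V_I$ is not defined over $\Qbar$ whenever $|I|=d+1$. Then some polynomial of degree at most
\[c\,r^{1+\eps}\]
vanishes on $\Upsilon_\Lambda(V)$ and does not vanish identically on $V$.
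\end{thm}

The second theorem shows that the Zilber--Pink conjecture, which asserts only non-density and does not mention $\Lambda$, forces bounds of the same strength for all varieties. Optimal subvarieties are defined in \S\ref{subsec:special}. They include the maximal $\Lambda$-special subvarieties of $V$, which are the subject of the modular Mordell--Lang theorem.

\begin{thm}
\label{thm:optimal}
Given positive integers $n,D$ and $\eps>0$, there is $c=c(n,D,\eps)$ with the following property. Let $\Lambda$ have Hecke rank at most $r$, where $r\geq1$. Let $V\subseteq\Y^n$ be any variety of dimension $d$ and degree at most $D$, and let $0\leq e\leq d$.
\begin{enumerate}[(a)]
\item There are at most $c\,r^{d-e+\eps}$ $\Lambda$-optimal subvarieties of $V$ of dimension $e$ on which no coordinate is an algebraic constant.
\item If the modular Zilber--Pink conjecture (Conjecture \ref{conj:zp}) holds, then there are at most $c\,r^{d-e+\eps}$ $\Lambda$-optimal subvarieties of $V$ of dimension $e$ in all, and Theorem \ref{thm:generic} holds with no hypothesis on the projections $V_I$.
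\end{enumerate}
\end{thm}

Up to $\eps$, these exponents are attained (Remark \ref{rem:sharp}). The content of Theorem \ref{thm:optimal} is easiest to see when $e=0$. If $R\subseteq\CC$ is a set of $r$ points, then $V\cap R^n$ has $O(r^d)$ elements, by the Schwartz--Zippel bound. The theorem says that the exponent stays the same when each point of $R$ is replaced by its whole isogeny class, once the positive-dimensional weakly special subvarieties of $V$ are removed. For curves this is a statement of sum-product type.

\begin{cor}
\label{cor:sumproduct}
Let $f\in\CC(X)$ be non-constant and different from $X$. Assume that $f\notin\Qbar(X)$, or that Conjecture \ref{conj:zp} holds. Then for every finite set $R\subseteq\CC$ containing no pole of $f$, the set $R\cup f(R)$ meets at least $c'|R|^{1-\eps}$ isogeny classes, where $c'>0$ depends only on $\deg f$ and $\eps$.
\end{cor}

Theorem \ref{thm:generic} and Theorem \ref{thm:optimal}(a) are unconditional. We prove no new case of Conjecture \ref{conj:zp} over $\Qbar$. A preprint of OpenAI \cite{OAI}, cited in \cite{ADEF}, announces the Zilber--Pink conjecture for mixed Shimura varieties, which would make all of our statements unconditional. We have not examined that preprint, so we keep the conjecture as an explicit hypothesis.

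\subsection{Related results}
\label{subsec:related}

For fixed $V$ and $\Lambda$, the finiteness of the set of maximal $\Lambda$-special subvarieties is due to Habegger and Pila \cite{HP12} and Pila \cite{Pil14}. Atypical intersections with $\Lambda$-special varieties were studied by Aslanyan \cite{Asl21}. The non-density theorem of \cite{AEF} asks for genericity of the projections to $d+2$ coordinates, and uses modular Mordell--Lang for the projections that are hypersurfaces over $\Qbar$. Our hypothesis excludes such projections. Aslanyan, Dill, Eterovi\'c and Fowler \cite{ADEF} have since reduced the conjecture for a subvariety of a Shimura variety to its projections defined over $\Qbar$. Theorem \ref{thm:reduction} below is a quantitative statement of this kind for $\Y^n$. Over $\Qbar$, Papas \cite{Pap} has recently settled the case of curves in $\Y^3$. These results do not address growth in $r$.

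Freitag and Scanlon \cite{FS18} bounded explicitly the degree of the closure of the intersection of $V$ with the isogeny class of one point with transcendental coordinates. Pila and Scanlon \cite{PS} gave effective bounds for the transcendental part of the unlikely locus. That qualitative statements of this kind are automatically uniform in families goes back to Scanlon \cite{Sca} and Zilber \cite{Zil}. A uniform bound for bounded rank can be summed over the possible tuples of classes, but this gives degree $O(r^{d+1})$ in Theorem \ref{thm:generic}. For a plane curve it gives $r^2$ points, where we obtain $r^{1+\eps}$.

The situation for algebraic groups is different. The uniform Mordell--Lang bounds of \cite{ESS,GGK} are exponential in the rank, and the unit equation can have more solutions than any fixed power of the rank \cite{EST}.

\subsection{Aspects of the proof}

Suppose that $V$ is a plane curve. Regard the classes in $\Lambda$ as vertices and the points of $V\cap\Lambda^2$ as edges. Uniform Mordell--Lang would say that two vertices are joined by boundedly many edges. We show that they are joined by boundedly many non-degenerate \emph{paths} of any given length $\ell$. On the other hand, a graph with $r^\beta$ edges has at least about $r^{\ell(\beta-1)+1}$ such paths, so $\beta\leq1+1/\ell$. In higher dimension we pass to a minimal unlikely set of coordinates, run the path through two of them, and prescribe the classes of the others.

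Several ingredients are borrowed. Reading Zilber--Pink as a lower bound for transcendence degrees is an idea of Zilber \cite{Zil}. Applying Ax--Schanuel to many copies of a tuple, in order to absorb the parameters, is the method of \cite{PS,AEF}. The path count is modelled on the extremal theory of theta graphs \cite{FauSim}. We carry it out with Hrushovski's coarse dimension \cite{Hru}, in the form used by Bays and Breuillard \cite{BB}.

\subsection{Structure of the paper}

Section \ref{sec:background} fixes the terminology and states the results that we quote. In \S\ref{subsec:inequalities} we derive the transcendence inequalities, in \S\ref{subsec:paths} we count paths, and in \S\ref{subsec:proofs} we deduce the theorems.

\section{Background}
\label{sec:background}

Nothing in this section is new. We write $\td(\bx/F)$ for the transcendence degree of $F(\bx)$ over a field $F$, and $|\bx|$ for the length of a tuple.

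\subsection{\texorpdfstring{$\Lambda$}{Lambda}-special and optimal varieties}
\label{subsec:special}

Let $\Phi_N\in\mathbb{Z}[X,Y]$, $N\geq1$, be the modular polynomials, so that $\Phi_1=X-Y$. Two complex numbers are \emph{isogenous} if some $\Phi_N$ vanishes at the pair. A tuple $\bx$ in a field of characteristic zero is \emph{modularly independent} if $\Phi_N(x_i,x_k)\neq0$ for all $N$ and all $i\neq k$. If $\Phi_N(x,y)=0$, then each of $x,y$ is algebraic over the other.

\begin{defn}
A \emph{class} is either the set of all singular moduli or the isogeny class of a number that is not a singular modulus.
\end{defn}

The classes partition $\CC$, and $\Qbar$ is a union of classes. A set of Hecke rank at most $r$ is a union of at most $r+1$ classes.

\begin{defn}
A \emph{weakly special} subvariety of $\Y^n$ is a component of the solution set of a system of equations of the forms $\Phi_N(X_i,X_k)=0$ and $X_i=b$, with $b\in\CC$. It is \emph{$\Lambda$-special} if all its constant coordinates have values in $\Lambda$, and \emph{special} if these values are singular moduli.
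\end{defn}

For a variety $X\subseteq\Y^n$, let $\spd_\Lambda(X)$ be the least dimension of a $\Lambda$-special variety containing $X$. For a point $\bx$,
\begin{equation}
\label{eq:sp}
\spd_\Lambda(\bx)=\#\{\text{classes outside $\Lambda$ containing a coordinate of $\bx$}\}.
\end{equation}
If $F\subseteq\CC$ is a countable algebraically closed field containing $\Lambda$, then every $\Lambda$-special variety is defined over $F$. So if $X$ is defined over $F$ and $\bx$ is generic in $X$ over $F$, then $\spd_\Lambda(X)=\spd_\Lambda(\bx)$. In particular $\spd_\Lambda(X)$ is the maximum of $\spd_\Lambda$ on the points of $X$. With this notation,
\[\Upsilon_\Lambda(V)=\{\bx\in V:\spd_\Lambda(\bx)<n-\dim V\}.\]

\begin{defn}
The \emph{$\Lambda$-defect} of $X$ is $\df_\Lambda(X)=\spd_\Lambda(X)-\dim X$. A subvariety $X\subseteq V$ is \emph{$\Lambda$-optimal} in $V$ if $\df_\Lambda(X)<\df_\Lambda(X')$ for all varieties $X'$ with $X\subsetneq X'\subseteq V$.
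\end{defn}

This adapts a definition of Habegger and Pila \cite{HP16}. A $\Lambda$-optimal subvariety $X$ is a component of $V\cap S$, where $S\supseteq X$ is $\Lambda$-special of least dimension. Hence $X$ is defined over every field $F$ as above over which $V$ is defined.

\subsection{Modular Zilber--Pink}

Write $\Upsilon(W)$ for $\Upsilon_\Lambda(W)$ when $\Lambda$ is the set of singular moduli. We need the conjecture only in Pink's form, and only over $\Qbar$.

\begin{conj}
\label{conj:zp}
For every $m$ and every variety $W\subseteq\Y^m$ defined over $\Qbar$ and lying in no proper special subvariety, $\Upsilon(W)$ is not Zariski dense in $W$.
\end{conj}

\subsection{Modular Ax--Schanuel}

For a non-constant element $x$ of a differential field of characteristic zero, put
\[\mathcal{S}(x)=\frac{x'''}{x'}-\frac32\Bigl(\frac{x''}{x'}\Bigr)^2,\qquad
\chi(x)=\mathcal{S}(x)+\frac{x^2-1968x+2654208}{2x^2(x-1728)^2}\,(x')^2 .\]
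By the chain rule for the Schwarzian derivative, $\mathcal{S}(z)=\chi(x)$ holds exactly when $x$ satisfies the differential equation of $j$ with respect to $z$. Since $j(z)$ and $j(Nz)$ satisfy the same equation, for non-constant $x,y$ we have
\begin{equation}
\label{eq:chi}
\Phi_N(x,y)=0\ \Longrightarrow\ \chi(x)=\chi(y);
\end{equation}
see \cite{FS18} or \cite[\S4]{Asl22}. Discarding the $2m$ derivatives from the theorem of Pila and Tsimerman gives the following.

\begin{thm}[{\cite[Theorem 1.3]{PT}}]
\label{thm:as}
Let $z_1,x_1,\dots,z_m,x_m$, with $m\geq 1$, be non-constant elements of a differential field of characteristic zero with field of constants $F_0$. Suppose that $\mathcal{S}(z_i)=\chi(x_i)$ for all $i$ and that $\bx$ is modularly independent. Then $\td(\bz,\bx/F_0)\geq m+1$.
\end{thm}

\subsection{Some model theory of ultraproducts}
\label{subsec:ultra}

Fix a non-principal ultrafilter $\mathcal{U}$ on the integers $\nu\geq2$. The phrase ``almost all $\nu$'' refers to $\mathcal U$. Let $K=\CC^{\mathcal U}$, and let $C=\Qbar^{\,\mathcal U}\subseteq K$. A tuple $\ba$ in $K$ is represented by a sequence $(\ba_\nu)$. A subset of $K^n$ is \emph{internal} if it is an ultraproduct of sets $Y_\nu\subseteq\CC^n$. By $\aleph_1$-saturation, a countable cover of an internal set by internal sets has a finite subcover.

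A variety $X$ over $K$ is an ultraproduct of complex varieties $X_\nu$ of bounded degree, and conversely. Irreducibility, dimension, inclusions and the dimensions of projections pass between $X$ and almost all $X_\nu$; see \cite{DS}.

Choose a map $\pi:\CC\to\CC$ sending each number to a fixed representative of its class. We also write $\pi$ for the induced map on $K$, and call its fibres the \emph{classes of $K$}. The field $C$ is a union of classes. Modular independence in $K$ refers to the ordinary polynomials $\Phi_N$, so a single class of $K$ can contain many modularly independent elements.

Suppose we are given sets $\Lambda_\nu$ of Hecke rank at most $r_\nu$, where $r_\nu\geq1$. Let $\Lambda^*\subseteq K$ be their ultraproduct, and put $\xi_\nu=\nu r_\nu$. The \emph{coarse dimension} of a non-empty internal set $Y$ is
\[\bd(Y)=\lim_{\nu\to\mathcal U}\frac{\log|Y_\nu|}{\log\xi_\nu}\in[0,\infty].\]
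Thus $\bd(\pi(\Lambda^*))\leq1$.

We view $K$ as a structure in a countable language whose symbols are interpreted internally. It includes the field operations, $\pi$, $C$, $\Lambda^*$, and any countable collection of further internal sets and constants chosen in advance. For a countable set $A\subseteq K$, let $\bd(\ba/A)$ be the infimum of $\bd(Y)$ over the $A$-definable sets $Y$ containing $\ba$. It depends only on the type of $\ba$ over $A$, and it cannot increase when $A$ grows. After a countable enlargement of the language, the following hold for all countable sets $A\subseteq B$ (see \cite[\S2]{Hru} and \cite[\S2.1]{BB}).
\begin{enumerate}
\item[(D1)] $\bd(\ba\bb/A)=\bd(\ba/A)+\bd(\bb/A\ba)$.
\item[(D2)] A non-empty $A$-definable set $Y$ contains a tuple $\ba$ with $\bd(\ba/A)=\bd(Y)$.
\item[(D3)] For each $\ba$ there is $\ba'$ of the same type over $A$ with $\bd(\ba'/B)=\bd(\ba/A)$.
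\end{enumerate}
Let $\acl$ denote algebraic closure in this language. By (D1), we have $\bd(\ba/A)=\bd(\ba/\acl(A))$, and $\bd(\ba/A)\leq\bd(\bb/A)$ whenever $\ba$ has its entries in $\acl(A\bb)$.

We call $A\subseteq K$ \emph{closed} if it is countable and $A=\acl(A)$. A closed set is an algebraically closed subfield of $K$ which is stable under $\pi$.

\section{Main Results}
\label{sec:main}

We keep the notation of \S\ref{subsec:ultra}.

\subsection{Transcendence inequalities}
\label{subsec:inequalities}

\begin{lem}
\label{lem:global}
Let $\bx\in K^m$ be modularly independent, and suppose that its entries meet $t$ classes.
\begin{enumerate}[(i)]
\item If no entry of $\bx$ lies in $C$, then $\td(\bx/C)\geq m-t$.
\item If Conjecture \ref{conj:zp} holds and every entry of $\bx$ is transcendental over $\mathbb Q$, then $\td(\bx/\mathbb Q)\geq m-t$.
\end{enumerate}
\end{lem}

\begin{proof}
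(i) For almost all $\nu$ the entries of $\bx_\nu$ are transcendental. The derivations of $\CC$ that kill a given transcendental number form a proper subspace of the complex vector space of all derivations. So there is a derivation $\partial_\nu$ of $\CC$ that kills no entry of $\bx_\nu$. The $\partial_\nu$ induce a derivation of $K$ which vanishes on $C$ and kills no $x_i$. By \eqref{eq:chi}, applied for each $\nu$, the value $\chi(x_i)$ depends only on the class of $x_i$. In a differential closure of $K$, choose non-constant $z_i$ with $\mathcal S(z_i)=\chi(x_i)$, using the same element for entries in the same class. There are at most $t$ distinct $z_i$, so Theorem \ref{thm:as} gives $t+\td(\bx/C)\geq m+1$.

(ii) Let $W\subseteq\Y^m$ be the locus of $\bx$ over $\Qbar$. No coordinate is constant on $W$ and no modular relation holds on it, so $W$ lies in no proper special subvariety. The Zariski closure $Z$ of $\Upsilon(W)$ is therefore a proper subset of $W$. It is defined over $\Qbar$, because $\Upsilon(W)$ is a union of varieties defined over $\Qbar$. For almost all $\nu$, the point $\bx_\nu$ lies on $W$ and on a special variety of dimension at most $t$. If $\dim W<m-t$, then $\bx_\nu\in Z$ for almost all $\nu$, and so $\bx\in Z(K)$. This contradicts the definition of $W$.
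\end{proof}

We need these inequalities over a base, in a form in which the classes known to the base are not counted.

\begin{lem}
\label{lem:local}
Let $B$ be closed, and let $\bx$ be a modularly independent tuple with no entry in $B$. Let $t$ be the number of distinct values $\pi(x_i)$ lying outside $B$. Let $\bw$ be a possibly empty tuple. Assume one of the following:
\begin{enumerate}[(i)]
\item no entry of $\bx$ lies in $C$, and every entry of $\bw$ does;
\item Conjecture \ref{conj:zp} holds and $\bw$ is empty.
\end{enumerate}
Then $\td(\bx/B(\bw))\geq|\bx|-t$.
\end{lem}

\begin{proof}
Put $m=|\bx|$ and $\tau=\td(\bx/B(\bw))$. Choose a finitely generated subfield $B_0\subseteq B$ with $\td(\bx/B_0(\bw))=\tau$.

Each $x_i$ has infinitely many conjugates over $B$. By Neumann's lemma \cite[Lemma 2.3]{Neu}, applied to the automorphisms over $B$ of a sufficiently homogeneous elementary extension, the type of $(\bx,\bw)$ over $B$ has a realization whose first $m$ entries avoid any given finite set. By saturation it has one in $K$ whose first $m$ entries avoid any given countable set. Hence there are realizations $(\bx^1,\bw^1),(\bx^2,\bw^2),\dots$ of this type such that no entry of $\bx^q$ is algebraic over the field $\mathbb Q(\bx^1,\dots,\bx^{q-1})$.

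For each $s$, the tuple $(\bx^1,\dots,\bx^s)$ is modularly independent and has length $sm$. It meets at most $st+m$ classes, since a value $\pi(x_i)$ lying in $B$ is the same in every copy. Its transcendence degree is at most $s\tau+\td(B_0/\mathbb Q)$, taken over $C$ in case (i) and over $\mathbb Q$ in case (ii). In case (i) we use that $C$ is definable, so that the entries of $\bw^q$ lie in $C$ and those of $\bx^q$ do not. Lemma \ref{lem:global} gives
\[s\tau+\td(B_0/\mathbb Q)\geq sm-st-m .\]
Divide by $s$ and let $s\to\infty$.
\end{proof}

\subsection{Unlikely tuples and paths}
\label{subsec:paths}

Fix a closed set $A$ and an $A$-definable union of classes $\Lambda'\subseteq K$ with $\bd(\pi(\Lambda'))\leq1$. For a tuple $\bx$, let $t(\bx)$ be the number of classes outside $\Lambda'$ that contain an entry of $\bx$.

\begin{defn}
A tuple $\bx$ is \emph{unlikely} if it is modularly independent, has no entry in $A$, and satisfies $\td(\bx/A)<|\bx|-t(\bx)$.
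\end{defn}

The empty tuple is not unlikely. The next proposition is the main step of the paper.

\begin{prop}
\label{prop:main}
Let $\bx$ be unlikely. Assume that Conjecture \ref{conj:zp} holds, or that no unlikely subtuple of $\bx$ has all its entries in $C$. Then $\bx$ has a non-empty subtuple $\by$ with
\[\bd(\by/A)\leq\td(\by/A).\]
\end{prop}

\begin{proof}
We may assume that no proper subtuple of $\bx$ is unlikely. If we are assuming the conjecture, let $\bz=\bx$ and let $\bw$ be empty. Otherwise let $\bw$ consist of the entries of $\bx$ in $C$, and $\bz$ of the others. In both cases $\bz$ is non-empty and shares no class with $\bw$. Put $h=\td(\bz/A)$, so that $h\geq1$. Let $P$ be the set of values $\pi(z_i)$ lying in $\Lambda'$.

\medskip
\emph{Step 1: the entries of $\bz$ lie in $B=\acl(A\cup P)$.}
Let $\bz''$ consist of the entries of $\bz$ outside $B$, and suppose that it is non-empty. The remaining entries of $\bx$ form a proper subtuple $\bx'$, so
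\[\td(\bx'/A)\geq|\bx'|-t(\bx').\]
Consider a value $\pi(z''_i)$ outside $B$. It is not in $\Lambda'$, because $P\subseteq B$. Its class contains no entry of $\bx'$, because each such entry belongs to $B$ or to $\bw$. So there are at most $t(\bx)-t(\bx')$ such values, and Lemma \ref{lem:local} gives
\[\td(\bz''/A(\bx'))\geq\td(\bz''/B(\bw))\geq|\bz''|-t(\bx)+t(\bx').\]
Adding the two inequalities gives $\td(\bx/A)\geq|\bx|-t(\bx)$, which is false.

\medskip
\emph{Step 2: reduction to a hypersurface.}
By Step 1 and (D1), $\bd(\bz/A)\leq|P|$. If $|P|\leq h$, we take $\by=\bz$. Otherwise $\bz$ has $h+1$ entries in $\Lambda'$. They form an unlikely tuple, so by minimality they are all of $\bx$. Thus
\[\bx=\bz=(x_1,\dots,x_{h+1})\in(\Lambda')^{h+1},\qquad\td(\bx/A)=h .\]
By minimality again, any $h$ of the entries are algebraically independent over $A$. Hence each entry is algebraic over the field generated by $A$ and the other entries.

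If $\bd(x_i/A)\leq1$ for some $i$, we take $\by=(x_i)$. So assume that
\begin{equation}
\label{eq:spread}
\bd(x_i/A)>1\qquad(1\leq i\leq h+1).
\end{equation}
Put $\beta=\bd(\bx/A)$, which is at most $h+1$. We will show that $\beta\leq h$, so that $\by=\bx$ works.

\medskip
\emph{Step 3: construction of a path.}
Fix $\ell\geq1$. We construct tuples $\bx^1,\dots,\bx^\ell$, all of the same type as $\bx$ over $A$. Put $\bx^1=\bx$ and $v_0=\pi(x_2)$. Given $\bx^q$, put
\[v_q=\begin{cases}\pi(x^q_1)&\text{if $q$ is odd,}\\ \pi(x^q_2)&\text{if $q$ is even.}\end{cases}\]
If $q<\ell$, use (D3) to choose $\bx^{q+1}$ of the same type as $\bx^q$ over $Av_q$, such that
\begin{equation}
\label{eq:indep}
\bd(\bx^{q+1}/A\bx^1\cdots\bx^q)=\bd(\bx^{q+1}/Av_q).
\end{equation}
Then $\{\pi(x^q_1),\pi(x^q_2)\}=\{v_{q-1},v_q\}$ for every $q$. Since $\bd(v_q/A)\leq1$, the right side of \eqref{eq:indep} is at least $\beta-1$. By (D1),
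\begin{equation}
\label{eq:lower}
\bd(\bx^1\cdots\bx^\ell/A)\geq\beta+(\ell-1)(\beta-1)=\ell(\beta-1)+1 .
\end{equation}

Fix $i$, and use (D1) to write each side of \eqref{eq:indep} as the coarse dimension of $x^{q+1}_i$ plus that of $\bx^{q+1}$ over $x^{q+1}_i$. All four terms are finite, and each term on the left is at most the corresponding term on the right. So corresponding terms are equal, and \eqref{eq:spread} gives
\[\bd(x^{q+1}_i/A\bx^1\cdots\bx^q)=\bd(x^{q+1}_i/Av_q)\geq\bd(x_i/A)-1>0 .\]
In particular no entry of $\bx^{q+1}$ is algebraic over the earlier tuples. Therefore the whole tuple $(\bx^1,\dots,\bx^\ell)$ is modularly independent.

\medskip
\emph{Step 4: rigidity of the path.}
Let
\[B'=\acl\bigl(A\cup\{v_0,v_\ell\}\cup\{\pi(x^q_i):1\leq q\leq\ell,\ 3\leq i\leq h+1\}\bigr).\]
We claim that every entry of every $\bx^q$ lies in $B'$. Let $\bb$ be the tuple of entries outside $B'$, and let $Q$ be the set of $q$ for which $\bx^q$ contributes to $\bb$. Suppose that $Q\neq\emptyset$.

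For $q\in Q$, Step 2 shows that the entries of $\bx^q$ outside $B'$ are algebraically dependent over $B'$. Hence
\[\td(\bb/B')\leq|\bb|-|Q| .\]
A value $\pi(b_i)$ outside $B'$ must be some $v_q$ with $1\leq q\leq\ell-1$. As $v_q$ is the image under $\pi$ of an entry of $\bx^q$ and of an entry of $\bx^{q+1}$, both $q$ and $q+1$ then lie in $Q$. There are at most $|Q|-1$ such $q$. Lemma \ref{lem:local} applies to $\bb$, with $\bw$ empty: if we are not assuming the conjecture, then no entry of $\bx=\bz$ lies in $C$, and the same holds for its copies. The lemma gives
\[\td(\bb/B')\geq|\bb|-|Q|+1 .\]
This contradiction proves the claim.

The set $B'$ is the algebraic closure of $A$ together with $\ell(h-1)+2$ elements of $\pi(\Lambda')$. So $\bd(\bx^1\cdots\bx^\ell/A)\leq\ell(h-1)+2$. Comparing with \eqref{eq:lower} gives $\beta\leq h+1/\ell$. As $\ell$ was arbitrary, $\beta\leq h$.
\end{proof}

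We now restate the proposition in terms of defects.

\begin{lem}
\label{lem:defect}
Let $A$ be closed, let $\ba\in K^n$, and let $X$ be the locus of $\ba$ over the field $A$. Suppose that $\spd_{\Lambda_\nu}(\ba_\nu)<\df_{\Lambda_\nu}(X_\nu)$ for almost all $\nu$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There is $J$ such that $\td(\ba_J/A)\geq1$ and $\bd(\ba_J/A)\leq\td(\ba_J/A)$.
\item There is $I\neq\emptyset$ such that, for almost all $\nu$, the point $(\ba_\nu)_I$ is algebraic and lies in $\Upsilon_{\Lambda_\nu}((X_\nu)_I)$.
\end{enumerate}
If Conjecture \ref{conj:zp} holds, then (a) holds.
\end{lem}

\begin{proof}
Let $\Lambda'$ be the union of $\Lambda^*$ and the classes of those entries of $\ba$ that lie in $A$. Let $u$ be the number of classes added to $\Lambda^*$ in this way. Among the entries of $\ba$ outside $A$, choose a maximal modularly independent subtuple $\bx$. Every other entry outside $A$ satisfies a modular relation with an entry of $\bx$, and this relation holds on $X_\nu$ for almost all $\nu$. The entries in $A$ correspond to constant coordinates on $X_\nu$. So $\dim X=\td(\bx/A)$, and by \eqref{eq:sp}, for almost all $\nu$,
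\[\spd_{\Lambda_\nu}(X_\nu)\leq u+|\bx|,\qquad\spd_{\Lambda_\nu}(\ba_\nu)=u+t(\bx).\]
The hypothesis now shows that $\bx$ is unlikely. If Proposition \ref{prop:main} applies, we get (a).

Otherwise $\bx$ has an unlikely subtuple $\bw$ with entries in $C$. Let $k$ be the number of entries of $\ba$ in $A\cap C$, and let $I$ consist of their indices and those of $\bw$. A class in $\Lambda'\setminus\Lambda^*$ which meets $\bw$ lies in $C$, so it contains one of these $k$ entries. Hence, for almost all $\nu$,
\[\spd_{\Lambda_\nu}((\ba_\nu)_I)\leq t(\bw)+k<|\bw|+k-\td(\bw/A)=|I|-\dim X_I .\]
This is (b).
\end{proof}

\subsection{Proving the main theorems}
\label{subsec:proofs}

Call a point $\bx\in\Upsilon_\Lambda(V)$ \emph{arithmetic} if, for some $I\neq\emptyset$, the point $\bx_I$ is algebraic and lies in $\Upsilon_\Lambda(V_I)$. The following theorem has no genericity hypothesis.

\begin{thm}
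\label{thm:reduction}
Given $n,D,\eps$, there is $c$ with the following property. Let $\Lambda$ have Hecke rank at most $r$, where $r\geq1$, and let $V\subseteq\Y^n$ be a variety of degree at most $D$ lying in no proper $\Lambda$-special subvariety. Then some polynomial of degree at most $c\,r^{1+\eps}$, not identically zero on $V$, vanishes at every non-arithmetic point of $\Upsilon_\Lambda(V)$. If Conjecture \ref{conj:zp} holds, it can be chosen to vanish on all of $\Upsilon_\Lambda(V)$.
\end{thm}

\begin{proof}
Suppose not. For each $\nu$, choose a counterexample $(V_\nu,\Lambda_\nu,r_\nu)$ to the statement with $c=\nu^{1+\eps}$. Let $U_\nu$ be the set of non-arithmetic points of $\Upsilon_{\Lambda_\nu}(V_\nu)$, or all of $\Upsilon_{\Lambda_\nu}(V_\nu)$ if we are assuming the conjecture. Then every polynomial of degree at most $\xi_\nu^{1+\eps}$ that vanishes on $U_\nu$ vanishes on $V_\nu$. Let $V$ and $U$ be the ultraproducts. Name by constants the coefficients of equations for $V$, and put $A=\acl(\emptyset)$.

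Call a sequence of polynomials $(P_\nu)$ \emph{admissible} if, for almost all $\nu$, the polynomial $P_\nu$ is not identically zero on $V_\nu$ and has degree at most $n\xi_\nu^{1+\eps/2}$. We show that $U$ is covered by the zero sets of countably many admissible sequences.

Let $\ba\in U$. If $\ba$ is not generic in $V$ over $A$, then it is a zero of a polynomial over $A$ that is not identically zero on $V$. There are countably many such polynomials, and each gives an admissible sequence.

Suppose that $\ba$ is generic in $V$ over $A$. For almost all $\nu$,
\[\spd_{\Lambda_\nu}(\ba_\nu)<n-\dim V_\nu=\df_{\Lambda_\nu}(V_\nu),\]
so Lemma \ref{lem:defect} applies with $X=V$. By the choice of $U_\nu$, alternative (a) holds. Shrink the set $J$ that it provides, so that $\ba_J$ is a transcendence basis of the original subtuple over $A$. With $h=|J|\geq1$, we then have $V_J=\mathbb A^h$ and $\bd(\ba_J/A)\leq h$. So $\ba_J$ lies in an $A$-definable set $Y\subseteq K^h$ with $|Y_\nu|\leq\xi_\nu^{h(1+\eps/2)}$ for almost all $\nu$. The space of polynomials in $h$ variables of degree at most $\xi_\nu^{1+\eps/2}$ in each variable has dimension greater than $|Y_\nu|$, so it contains a non-zero polynomial $P_\nu$ vanishing on $Y_\nu$. Read in the variables indexed by $J$, the sequence $(P_\nu)$ is admissible and vanishes at $\ba$. It can be chosen to depend only on $(J,Y)$, and there are countably many such pairs.

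By saturation, the zero sets of finitely many admissible sequences cover $U$. For almost all $\nu$, the product of the corresponding polynomials vanishes on $U_\nu$, is not identically zero on the irreducible variety $V_\nu$, and has degree $O(\xi_\nu^{1+\eps/2})$. Since $\xi_\nu\to\infty$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Theorem \ref{thm:reduction}, it remains to deal with the arithmetic points. If $\Upsilon_\Lambda(V_I)$ is non-empty, then $\dim V_I<|I|$. We claim that such a $V_I$ is not defined over $\Qbar$. Suppose it is, and choose a minimal subset $I'\subseteq I$ whose coordinates are algebraically dependent on $V$. Then $V_{I'}$ is a hypersurface defined over $\Qbar$. Adjoin $d+1-|I'|$ coordinates that are algebraically independent on $V$ over those in $I'$. The resulting projection to $d+1$ coordinates is $V_{I'}\times\mathbb A^{d+1-|I'|}$, contrary to the hypothesis.

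So there is $\sigma\in\mathrm{Aut}(\CC/\Qbar)$ with $\sigma(V_I)\neq V_I$. The variety $\sigma(V_I)$ has degree at most $D$, so it is cut out by polynomials of degree at most $D$. One of these is not identically zero on $V_I$, and it vanishes at every algebraic point of $V_I$. Multiplying the polynomial of Theorem \ref{thm:reduction} by one such polynomial for each $I$ increases its degree by at most $2^nD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The last assertion of (b) is contained in Theorem \ref{thm:reduction}. We prove the two counting statements together.

First let $e=0$. If the bound fails, then for some $d$ there are sets $\Lambda_\nu$ of Hecke rank at most $r_\nu$, varieties $V_\nu$ of dimension $d$ and degree at most $D$, and sets $O_\nu$ of $\Lambda_\nu$-optimal points of $V_\nu$ with $|O_\nu|=\lceil\xi_\nu^{d+\eps}\rceil$. In case (a), these points have no algebraic coordinate. Add to the language the ultraproduct $O$ of the $O_\nu$, and constants defining the ultraproduct $V$ of the $V_\nu$. By (D2) there is $\ba\in O$ with $\bd(\ba/\acl(\emptyset))=d+\eps$. We reach a contradiction by showing that
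\begin{equation}
\label{eq:sz}
\bd(\ba/A)\leq\td(\ba/A)\qquad\text{for every closed set $A$,}
\end{equation}
since the right side is at most $d$.

We use induction on $\td(\ba/A)$. If it is zero, then $\ba\in A^n$ and \eqref{eq:sz} is clear. Otherwise the locus $X$ of $\ba$ over $A$ has positive dimension, and $\{\ba_\nu\}\subsetneq X_\nu\subseteq V_\nu$ for almost all $\nu$. The optimality of $\ba_\nu$ gives the hypothesis of Lemma \ref{lem:defect}. Alternative (a) of that lemma holds, either by the conjecture or because $\ba_\nu$ has no algebraic coordinate. Take $J$ as there, and put $A'=\acl(A\ba_J)$. Then
\[\td(\ba/A')\leq\td(\ba/A)-\td(\ba_J/A)<\td(\ba/A).\]
By (D1) and the induction hypothesis,
\[\bd(\ba/A)=\bd(\ba_J/A)+\bd(\ba/A')\leq\td(\ba_J/A)+\td(\ba/A')\leq\td(\ba/A).\]
This proves \eqref{eq:sz}, and with it the case $e=0$.

Now let $e\geq1$, and return to a complex variety $V$. Let $F\subseteq\CC$ be a countable algebraically closed field which contains $\Lambda$ and over which $V$ is defined. Fix $\bs\in\CC^e$ algebraically independent over $F$. Let $\Lambda_1$ be the union of $\Lambda$ and the classes of the entries of $\bs$, and let $F_1$ be the algebraic closure of $F(\bs)$. Then $\Lambda_1\subseteq F_1$, and $\Lambda_1$ has Hecke rank at most $r+e$.

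Let $X$ be $\Lambda$-optimal in $V$, of dimension $e$. It is defined over $F$. Choose $J$ with $|J|=e$ and $X_J=\mathbb A^e$, and choose $\bx\in X$ with $\bx_J=\bs$. The point $\bx$ is generic in $X$ over $F$, so it determines $X$. If no coordinate is an algebraic constant on $X$, then $\bx$ has no algebraic coordinate. Let $V'$ be a component through $\bx$ of the fibre of $V$ over $\bs$ under the projection to the coordinates $J$. This is a generic fibre of a dominant map, so $\dim V'=d-e$. By B\'ezout's theorem, the fibre has at most $D$ components, each of degree at most $D$.

We claim that $\bx$ is $\Lambda_1$-optimal in $V'$. If not, choose a maximal subvariety $Y\subseteq V'$ through $\bx$ with $\df_{\Lambda_1}(Y)\leq\df_{\Lambda_1}(\bx)$. It has positive dimension and is $\Lambda_1$-optimal in $V'$, so it is defined over $F_1$. Let $\by$ be generic in $Y$ over $F_1$, and let $X'$ be the locus of $\by$ over $F$. Then $X'$ contains $Y$, hence $\bx$, hence $X$. Also $X'\subseteq V$ and $\dim X'=\dim Y+e>\dim X$. By \eqref{eq:sp}, every point $\bz$ with $\bz_J=\bs$ satisfies $\spd_\Lambda(\bz)=\spd_{\Lambda_1}(\bz)+e$. Applying this to $\by$ and $\bx$, we find
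\[\df_\Lambda(X')=\df_{\Lambda_1}(Y)\leq\df_{\Lambda_1}(\bx)=\df_\Lambda(X),\]
which contradicts the optimality of $X$.

There are at most $2^nD$ possibilities for $(J,V')$. By the case $e=0$, each accounts for $O((r+e)^{d-e+\eps})$ of the varieties $X$ being counted. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sumproduct}]
The graph $V\subseteq\Y^2$ of $f$ has degree at most $\deg f+1$. It is not weakly special, because $\Phi_N$ is irreducible of degree greater than $1$ in each variable when $N\geq2$. It is defined over $\Qbar$ only if $f\in\Qbar(X)$. Suppose that $R\cup f(R)$ meets $r\geq1$ isogeny classes, and let $\Lambda$ be their union with the singular moduli. The points $(x,f(x))$ with $x\in R$ lie in $\Upsilon_\Lambda(V)$. By Theorem \ref{thm:generic} or Theorem \ref{thm:optimal}(b), together with B\'ezout's theorem, $|R|=O(r^{1+\eps})$.
\end{proof}

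\begin{remark}
\label{rem:sharp}
The exponents cannot be lowered. Let $\theta$ be transcendental, let $k\geq1$, and let $H\subseteq\Y^{k+1}$ be the hyperplane
\[X_{k+1}=X_1+\dots+X_k+\theta,\]
which is not defined over $\Qbar$. For $M\geq1$ put $r=k^2M+1$, and let $\Lambda$ be the union of the singular moduli and the classes of $\theta,2\theta,\dots,r\theta$. These $r$ numbers are pairwise non-isogenous, because the diagonal is the only modular curve that is a line.

Consider the $M^k$ points of $H$ with $X_i=a_i\theta$ for $i\leq k$, where $a_i$ is an integer with $(i-1)M<a_i\leq iM$. They lie in $\Lambda^{k+1}$, and the coordinates of each are pairwise non-isogenous. A positive-dimensional weakly special variety through such a point contains a line parallel to a coordinate axis, and $H$ contains no such line. So these points are maximal $\Lambda$-special subvarieties of $H$. In particular $H$ lies in no proper $\Lambda$-special variety, and the points belong to $\Upsilon_\Lambda(H)$.

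They form a grid of side $M$ in $H\cong\mathbb A^k$. A polynomial that vanishes on this grid but not on $H$ therefore has degree at least $M\geq r/(2k^2)$, so the exponent $1$ in Theorem \ref{thm:generic} is optimal. The products of these points with $\mathbb A^e$ are $M^k$ optimal subvarieties of dimension $e$ in $H\times\mathbb A^e$, none with an algebraic constant coordinate. Taking $k=d-e$ shows that the exponent in Theorem \ref{thm:optimal} is optimal too.
\end{remark}

\begin{remark}
The proofs use compactness, so they give no value for $c$, and they do not settle the effectivity problem of \cite[Remark 3.3]{AEF}. The $\eps$ comes from the term $1/\ell$ at the end of the proof of Proposition \ref{prop:main}. We do not know whether it can be removed, even for a plane curve.
\end{remark}

\begin{thebibliography}{ADEF26}

\bibitem[ADEF26]{ADEF}
V. Aslanyan, G. A. Dill, S. Eterovi\'c, and G. Fowler.
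\newblock Generic Zilber--Pink for Shimura varieties, 2026.
\newblock arXiv:2612.22702.

\bibitem[AEF25]{AEF}
V. Aslanyan, S. Eterovi\'c, and G. Fowler.
\newblock Modular Zilber--Pink for geometrically generic varieties, 2025.
\newblock arXiv:2509.03160.

\bibitem[Asl21]{Asl21}
V. Aslanyan.
\newblock Some remarks on atypical intersections.
\newblock {\em Proc. Amer. Math. Soc.}, 149(11):4649--4660, 2021.

\bibitem[Asl22]{Asl22}
V. Aslanyan.
\newblock Adequate predimension inequalities in differential fields.
\newblock {\em Ann. Pure Appl. Logic}, 173(1):Paper No. 103030, 2022.

\bibitem[BB21]{BB}
M. Bays and E. Breuillard.
\newblock Projective geometries arising from Elekes--Szab\'o problems.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 54(3):627--681, 2021.

\bibitem[DS84]{DS}
L. van den Dries and K. Schmidt.
\newblock Bounds in the theory of polynomial rings over fields. A nonstandard approach.
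\newblock {\em Invent. Math.}, 76(1):77--91, 1984.

\bibitem[ESS02]{ESS}
J.-H. Evertse, H. P. Schlickewei, and W. M. Schmidt.
\newblock Linear equations in variables which lie in a multiplicative group.
\newblock {\em Ann. of Math. (2)}, 155(3):807--836, 2002.

\bibitem[EST88]{EST}
P. Erd\H{o}s, C. L. Stewart, and R. Tijdeman.
\newblock Some Diophantine equations with many solutions.
\newblock {\em Compositio Math.}, 66(1):37--56, 1988.

\bibitem[FS83]{FauSim}
R. J. Faudree and M. Simonovits.
\newblock On a class of degenerate extremal graph problems.
\newblock {\em Combinatorica}, 3(1):83--93, 1983.

\bibitem[FS18]{FS18}
J. Freitag and T. Scanlon.
\newblock Strong minimality and the $j$-function.
\newblock {\em J. Eur. Math. Soc.}, 20(1):119--136, 2018.

\bibitem[GGK21]{GGK}
Z. Gao, T. Ge, and L. K\"uhne.
\newblock The uniform Mordell--Lang conjecture, 2021.
\newblock arXiv:2105.15085.

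\bibitem[HP12]{HP12}
P. Habegger and J. Pila.
\newblock Some unlikely intersections beyond Andr\'e--Oort.
\newblock {\em Compos. Math.}, 148(1):1--27, 2012.

\bibitem[HP16]{HP16}
P. Habegger and J. Pila.
\newblock O-minimality and certain atypical intersections.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 49(4):813--858, 2016.

\bibitem[Hru13]{Hru}
E. Hrushovski.
\newblock On pseudo-finite dimensions.
\newblock {\em Notre Dame J. Form. Log.}, 54(3--4):463--495, 2013.

\bibitem[Neu76]{Neu}
P. M. Neumann.
\newblock The structure of finitary permutation groups.
\newblock {\em Arch. Math. (Basel)}, 27(1):3--17, 1976.

\bibitem[Ope26]{OAI}
OpenAI.
\newblock Effective Zilber--Pink for mixed Shimura varieties.
\newblock Preprint dated 11 December 2026, as cited in \cite{ADEF}.

\bibitem[Pap26]{Pap}
G. Papas.
\newblock The Zilber--Pink conjecture for curves in $Y(1)^3$, 2026.
\newblock arXiv:2611.39180.

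\bibitem[Pil14]{Pil14}
J. Pila.
\newblock Special point problems with elliptic modular surfaces.
\newblock {\em Mathematika}, 60(1):1--31, 2014.

\bibitem[PS21]{PS}
J. Pila and T. Scanlon.
\newblock Effective transcendental Zilber--Pink for variations of Hodge structures, 2021.
\newblock arXiv:2105.05845.

\bibitem[PT16]{PT}
J. Pila and J. Tsimerman.
\newblock Ax--Schanuel for the $j$-function.
\newblock {\em Duke Math. J.}, 165(13):2587--2605, 2016.

\bibitem[Sca04]{Sca}
T. Scanlon.
\newblock Automatic uniformity.
\newblock {\em Int. Math. Res. Not.}, (62):3317--3326, 2004.

\bibitem[Zil02]{Zil}
B. Zilber.
\newblock Exponential sums equations and the Schanuel conjecture.
\newblock {\em J. London Math. Soc. (2)}, 65(1):27--44, 2002.

\end{thebibliography}

\end{document}
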